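\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[left=1in,top=1in,right=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\e}{\mathbb{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Fluctuations of the Critical SK Free Energy\\ from the Poincar\'e Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen and Lam on the variance of the free energy in the Sherrington-Kirkpatrick model at and slightly below the critical temperature. The couplings are revealed one site at a time, and two applications of the Gaussian Poincar\'e inequality bound the variance by a harmonic sum. This gives $\log N+3/2$ at criticality, and $O(\log N+N^{1-\alpha})$ at distance $O(N^{-\alpha})$ on the low temperature side.
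\end{abstract}

\section{Introduction}

The Sherrington-Kirkpatrick (SK) model \cite{SK} is the basic mean field model of a spin glass. Its mathematical theory is presented in \cite{Pan,Tal}. This note shows that near the critical temperature, the fluctuations of its free energy can be controlled with no analytic tool other than the Gaussian Poincar\'e inequality.

Let $N\geq 1$ and let $(g_{ij})_{1\leq i,j\leq N}$ be independent standard Gaussian variables. The Hamiltonian on $\Sigma_N=\{-1,+1\}^N$ and the free energy at inverse temperature $\beta>0$ are
\[
H_N(\sigma)=\frac{1}{\sqrt N}\sum_{1\leq i,j\leq N}g_{ij}\sigma_i\sigma_j,
\qquad
F_N(\beta)=\log\sum_{\sigma\in\Sigma_N}e^{\beta H_N(\sigma)}.
\]
We write $\la\cdot\ra$ for the average under the Gibbs measure, which gives $\sigma$ the weight $e^{\beta H_N(\sigma)-F_N(\beta)}$, and $R=N^{-1}\sum_{i}\sigma_i^1\sigma_i^2$ for the overlap of two independent samples from it. With this normalization the phase transition occurs at $\beta_c=1/\sqrt2$: the quantity $\e\la R^2\ra$ tends to zero for $\beta\leq\beta_c$ and stays away from zero for $\beta>\beta_c$.

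The size of the fluctuations of $F_N(\beta)$ depends on the regime.

\begin{itemize}
\item {\bf High temperature}: For fixed $\beta<\beta_c$, the fluctuations are Gaussian and of order one, by a theorem of Aizenman, Lebowitz, and Ruelle \cite{ALR}. Dey and Kang \cite{DK} obtained the asymptotics of the variance up to distance $N^{-1/3}$ from $\beta_c$.

\item {\bf At and near the critical temperature}: Chen and Lam \cite{CL} proved that, for all $N\geq 1$ and $\alpha,d>0$,
\begin{equation}\label{CL}
\begin{split}
\Var\bigl(F_N(\beta_c)\bigr)&\leq C\bigl((\log N)^2+1\bigr),\\
\Var\Bigl(F_N\Bigl(\sqrt{\beta_c^2+dN^{-\alpha}}\Bigr)\Bigr)&\leq C(\alpha,d)\bigl((\log N)^2+N^{1-\alpha}\bigr).
\end{split}
\end{equation}
Schertzer \cite{Sch} lowered the first bound to $\frac14\log N+C$ and noted that his method extends slightly beyond $\beta_c$. Du and Huang \cite{DH} then established the prediction $\frac16\log N+O(1)$ of \cite{Asp,PR}, and Y.~Chen \cite{YC} gave another proof of it. Tierz \cite{Tie} bounded the variance at every $\beta$ in terms of $N\e\la R^2\ra$.

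\item {\bf Low temperature}: For fixed $\beta>\beta_c$, Chatterjee \cite{Cha} proved that the variance is $O(N/\log N)$. See \cite{AL,OA} for recent progress in this regime.
\end{itemize}

Our purpose is to give a simpler proof of \eqref{CL}. The argument produces the following explicit bounds.

\begin{thm}\label{thm}
For all $N\geq1$ and $\beta\geq\beta_c$,
\begin{equation}\label{main}
\Var\bigl(F_N(\beta)\bigr)\leq \beta^2(2\log N+3)+2(\beta^2-\beta_c^2)N.
\end{equation}
In particular, for all $N\geq 1$:
\begin{enumerate}
\item At the critical temperature,
\[
\Var\bigl(F_N(\beta_c)\bigr)\leq \log N+\frac32.
\]
\item For any $\alpha>0$ and $d>0$,
\[
\Var\Bigl(F_N\Bigl(\sqrt{\beta_c^2+dN^{-\alpha}}\Bigr)\Bigr)\leq(1+2d)\Bigl(\log N+\frac32\Bigr)+2dN^{1-\alpha}.
\]
\end{enumerate}
\end{thm}

Both parts of \eqref{CL} follow, because $\log N+3/2\leq5(\log N)^2$ for $N\geq2$ and $N^{1-\alpha}=1$ for $N=1$. The constant in front of $\log N$ is not the sharp one, and what is new here is the proof.

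The proof in \cite{CL} combines Chatterjee's interpolation formula for the variance \cite{Cha} with a version of the quadratic replica coupling of Guerra and Toninelli \cite{GT}. The proof in \cite{Sch} combines W.-K.~Chen's convexity theorem for logarithmic moment generating functions \cite{WC} with an estimate of the Curie-Weiss partition function. Closest to this note is the work of Tierz \cite{Tie}. He also starts from Chatterjee's formula, and bounds its integrand by deriving from Price's theorem an identity for the couplings incident to one spin, with a Schur complement remainder and an interpolation remainder that are both shown to be nonpositive. Lemma~\ref{lem} below is a discrete counterpart of his inequality, and the use of the couplings at one spin and of a Schur complement is already in his paper.

We dispense with interpolation and reveal the couplings site by site, a classical device that was used for the SK free energy by Pastur and Shcherbina \cite{PS}. The Poincar\'e inequality bounds the $k$-th martingale increment by a two-spin correlation $x_k$. Applied once more, it bounds $x_k$ in terms of itself. At $\beta_c$ the outcome is $x_k\leq 1/(N-k+2)$, and it only remains to sum over $k$.

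\section{Proof of Theorem~\ref{thm}}

For $i\neq j$, set $J_{ij}=J_{ji}=\beta(g_{ij}+g_{ji})/\sqrt N$. The couplings $J=(J_{ij})_{i<j}$ are independent centered Gaussian variables of variance $1/n$, where $n$ denotes the real number
\[
n:=\frac{N}{2\beta^2}.
\]
The diagonal terms of $H_N$ do not depend on $\sigma$ and are independent of $J$. Hence the Gibbs measure is a function of $J$ only, and
\begin{equation}\label{diag}
\Var\bigl(F_N(\beta)\bigr)=\beta^2+\Var(F),\qquad\text{where } F:=\log\sum_{\sigma\in\Sigma_N}\exp\Bigl(\sum_{i<j}J_{ij}\sigma_i\sigma_j\Bigr).
\end{equation}
Let $\e_k$ be the conditional expectation given $(J_{ij})_{i<j\leq k}$, so that $\e_1F=\e F$ and $\e_NF=F$. Write $\partial_{jk}=\partial/\partial J_{jk}$.

The Gaussian Poincar\'e inequality \cite[Theorem~3.20]{BLM} states that $\Var f(y)\leq v\,\e|\nabla f(y)|^2$ when $y$ has independent $N(0,v)$ coordinates and $f$ is continuously differentiable with bounded gradient. Let $X$ be a smooth function of $J$ with bounded gradient and let $2\leq k\leq N$. Once $(J_{ij})_{i<j\leq k-1}$ is fixed, $\e_kX$ is a function of $(J_{jk})_{j<k}$ with mean $\e_{k-1}X$ and partial derivatives $\e_k\partial_{jk}X$. Therefore
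\begin{equation}\label{P}
\e\bigl[(\e_kX-\e_{k-1}X)^2\bigr]\leq\frac1n\sum_{j<k}\e\bigl[(\e_k\partial_{jk}X)^2\bigr].
\end{equation}
Finally, for $2\leq k\leq N$, define
\[
x_k:=\e\bigl[(\e_k\la\sigma_i\sigma_j\ra)^2\bigr]\in[0,1],
\]
where $i,j\leq k$ are distinct. By symmetry among the first $k$ sites, the choice of $i,j$ does not matter.

\begin{lem}\label{lem}
For any $\beta>0$ and $2\leq k\leq N$, we have $(n-k+2)\,x_k\leq1$.
\end{lem}

\begin{proof}
Let $i<k$. Reversing the signs of all the couplings $J_{jk}$, $j\neq k$, turns $\la\sigma_i\sigma_k\ra$ into $-\la\sigma_i\sigma_k\ra$, as one sees by substituting $-\sigma_k$ for $\sigma_k$. This operation preserves the law of $J$ and fixes the couplings among the first $k-1$ sites, so $\e_{k-1}\la\sigma_i\sigma_k\ra=0$. Also, since $\sigma_k^2=1$,
\[
\partial_{jk}\la\sigma_i\sigma_k\ra=\la\sigma_i\sigma_j\ra-\la\sigma_i\sigma_k\ra\la\sigma_j\sigma_k\ra,\qquad i,j<k,
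\]
which is the Gibbs covariance of $\sigma_i\sigma_k$ and $\sigma_j\sigma_k$. It follows that both of the matrices
\[
A:=\bigl(\e_k\partial_{jk}\la\sigma_i\sigma_k\ra\bigr)_{i,j<k},\qquad
B:=\bigl(\e_k[\la\sigma_i\sigma_k\ra\la\sigma_j\sigma_k\ra]\bigr)_{i,j<k}
\]
are positive semidefinite, and that $A+B=(\e_k\la\sigma_i\sigma_j\ra)_{i,j<k}$. In particular $\tr(AB)\geq0$, so in the Hilbert-Schmidt norm,
\begin{equation}\label{HS}
\|A\|^2+\|B\|^2\leq\|A+B\|^2.
\end{equation}
Now apply \eqref{P} to $X=\la\sigma_i\sigma_k\ra$ and sum over $i<k$. As the diagonal entries of $A+B$ equal $1$,
\begin{equation}\label{loop}
n(k-1)x_k\leq\e\|A\|^2\leq\e\|A+B\|^2=(k-1)+(k-1)(k-2)x_k.
\end{equation}
Dividing by $k-1$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Martingale increments are orthogonal and $\partial_{jk}F=\la\sigma_j\sigma_k\ra$. So \eqref{P} with $X=F$ gives
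\begin{equation}\label{sum}
\Var(F)=\sum_{k=2}^N\e\bigl[(\e_kF-\e_{k-1}F)^2\bigr]\leq\frac1n\sum_{k=2}^N(k-1)x_k\leq2\beta^2\sum_{k=2}^Nx_k.
\end{equation}
Put $m=\lceil n\rceil$, which is at most $N$ because $\beta\geq\beta_c$. For $k\leq m$, Lemma~\ref{lem} gives $x_k\leq1/(m-k+1)$. For $k>m$ we use $x_k\leq1$. Thus
\[
\sum_{k=2}^Nx_k\leq\sum_{\ell=1}^{m-1}\frac1\ell+(N-m)\leq1+\log N+(N-n).
\]
Since $2\beta^2(N-n)=2(\beta^2-\beta_c^2)N$, this together with \eqref{diag} and \eqref{sum} proves \eqref{main}. The two numbered statements are the cases $\beta^2=1/2$ and $\beta^2=1/2+dN^{-\alpha}\leq 1/2+d$.
\end{proof}

\begin{rem}\rm
One gets more by keeping the term $\|B\|^2$ that was dropped in \eqref{loop}. Let $u=(\e_k\la\sigma_i\sigma_k\ra)_{i<k}$. Then $B-uu^T$ is a conditional covariance matrix, so $\|B\|^2\geq\|uu^T\|^2=|u|^4$ as in \eqref{HS}. By Jensen's inequality, $\e\|B\|^2\geq(k-1)^2x_k^2$, and Lemma~\ref{lem} becomes
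\begin{equation}\label{quad}
(n-k+2)x_k+(k-1)x_k^2\leq1.
\end{equation}
At $\beta=\beta_c$ and $k=N=n\geq 2$, this yields
\[
\bigl(N\e\la R^2\ra\bigr)^2=\bigl(1+(N-1)x_N\bigr)^2=1+(N-1)\bigl(2x_N+(N-1)x_N^2\bigr)\leq N,
\]
which is Talagrand's bound $\e\la R^2\ra\leq C/\sqrt N$ \cite[Proposition~11.7.8]{Tal} with $C=1$.

For $\beta\geq\beta_c$, \eqref{quad} shows that $z=(k-1)x_k$ satisfies $z^2\leq N+(N-n)z$, whence $z\leq\sqrt N+N-n$. The terms with $k>m$ in $n^{-1}\sum_k(k-1)x_k$ then add up to at most
\[
\frac{(N-n)(\sqrt N+N-n)}{n}\leq\frac{N+3(N-n)^2}{2n}\leq\beta^2+6(\beta^2-\beta_c^2)^2N.
\]
So the second bound in Theorem~\ref{thm} can be improved to $C(d)\bigl(1+\log N+N^{1-2\alpha}\bigr)$.
\end{rem}

\end{document}
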